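\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tT}{\mathtt{T}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\Desc}{\mathrm{lax}\textrm{-}\mathcal{D}\mathrm{esc}}

\title{Descent data and relatively terminal objects}
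\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Lucatelli Nunes says that the forgetful morphism of a lax descent
object, in an arbitrary $2$-category, creates every right (or left) Kan
extension that two specified morphisms of the diagram preserve. We give a short
proof of the full theorem in which no pasting computation occurs. A right Kan
extension is an object of a comma category such that the projection is bijective
on arrows into it. The hypotheses say that this holds for the codomain of each
arrow and each equation in the definition of descent data. Hence the projection
carries the required structure bijectively to structure that is already given.
Existence, preservation and reflection of the Kan extension follow at once.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

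A \textit{descent datum} is an arrow subject to two equations, and a morphism of
descent data is an arrow subject to one. Structures of this form are easy to
handle when the codomains involved are terminal. For instance, a monoid acts on
a singleton in exactly one way, and every function from another of its actions
to the singleton is equivariant. To see this we need only the codomains of the
axioms, and not the axioms themselves. In this paper we show that the same
reasoning accounts for the behaviour of Kan extensions in lax descent objects.

Let $\cA:\Delta_3\to\A$ be a truncated pseudocosimplicial object in a
$2$-category, with lax descent object $\tL$ and forgetful morphism
$U:\tL\to\cA(\mathsf 1)$. The main theorem of Lucatelli
Nunes~\cite[Theorem~2.4]{LN} states that \textit{$U$ creates the right Kan
extensions preserved by $\cA(d^0)$ and $\cA(D^0)\cA(d^0)$, and the left Kan
extensions preserved by $\cA(d^1)$ and $\cA(D^2)\cA(d^1)$}. It follows that the
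implication from effective descent to monadicity in the B\'enabou--Roubaud
theorem~\cite{BR} needs no Beck--Chevalley condition; see
also~\cite[Section~5.1]{LN26}.

The proof in \cite{LN} defines a candidate descent datum on the Kan extension by
an equation of $2$-cells. Three pasting computations follow: one for
associativity, one for the identity law, and one showing that induced $2$-cells
respect descent data. Each pastes the desired equation with the universal
$2$-cell, rewrites the result, and cancels that $2$-cell. Reflection comes from
a separate lemma on conservative morphisms.

This argument can be shortened by presenting descent data as an inserter
followed by equifiers, a viewpoint that goes back to Ulmer's
bialgebras~\cite{Ulmer}. The usual verification then has two computations of the
above kind, one for inserters and one for equifiers. The closest result in this
direction is due to Forsman~\cite[Section~4]{Forsman}, who establishes strict
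creation of Kan extensions for objects of bialgebras in $2$-categories with
inserters and equifiers. (We cite that work for its statement; our comparison of
proofs is with \cite{LN} and with the usual verification.)

Our proof has none of these computations. It uses no conservativity argument and
no limit in $\A$ other than $\tL$. For $H:\tS\to\tB$, we form the comma category
of \textit{all} $2$-cells $XH\Rightarrow Y$, with the projection $q$ that
remembers $Y$. Right Kan extensions are its \textit{$q$-terminal} objects, namely
those such that $q$ is bijective on arrows into them. The reasoning about the
singleton then applies, with ``there is exactly one arrow'' replaced by ``there
is exactly one arrow over the given one''.

The ingredients are known. The use of comma categories to express adjointness is
due to Lawvere~\cite{Lawvere}, and relatively terminal objects are found
in~\cite[Tag~02KU]{Kerodon}. Lurie~\cite[Section~5.4.5]{HTT} and Riehl and
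Verity~\cite{RV} construct (co)limits in limits of quasi-categories by reducing
to terminal or initial objects in comma categories, and we borrow that strategy.
Their reduction is fibrewise, which here would mean fixing $Y$. One would then
have to make $\cA$ act on the fibres by means of the descent datum of $Y$, and
checking this brings the computations back. Our contribution is to let $Y$ vary.
The comma category is then a strict $2$-functor on $\A$, which can simply be
composed with $\cA$.

In Section~\ref{sec:descent}, we recall lax descent objects and prove a lemma on
descent data for relatively terminal objects. In Section~\ref{sec:kan}, we apply
it to the comma category and obtain the theorem (Theorem~\ref{main}). In
Section~\ref{sec:monadicity}, we recover its consequences for monadicity.

\section{Lax descent objects and relatively terminal objects}\label{sec:descent}

Throughout, $\A$ is a $2$-category, and $\Cat$ is the $2$-category of categories
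in a universe containing the hom-categories of $\A$. Juxtaposition denotes
composition of $1$-cells and whiskering. A dot denotes vertical composition of
$2$-cells, or composition inside a category.

We follow the conventions of \cite[Section~1]{LN}. The category $\Delta_3$ has
the ordinals $\mathsf 1,\mathsf 2,\mathsf 3$ as objects, and is generated by the
cofaces between them and the codegeneracy $\mathsf 2\to\mathsf 1$. A
pseudofunctor $\cA:\Delta_3\to\A$ provides morphisms
\[
d^0,d^1:\cA(\mathsf 1)\to\cA(\mathsf 2),\qquad
s^0:\cA(\mathsf 2)\to\cA(\mathsf 1),\qquad
D^0,D^1,D^2:\cA(\mathsf 2)\to\cA(\mathsf 3),
\]
from whose names we omit $\cA$. Its constraints turn the cosimplicial identities
into invertible $2$-cells
\begin{gather*}
\sigma_{01}:D^1d^0\Rightarrow D^0d^0,\qquad
\sigma_{02}:D^2d^0\Rightarrow D^0d^1,\qquad
\sigma_{12}:D^2d^1\Rightarrow D^1d^1,\\
n_0:s^0d^0\Rightarrow\id,\qquad n_1:s^0d^1\Rightarrow\id .
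\end{gather*}
We call these six morphisms and five $2$-cells the \textit{structure} of $\cA$.
If $P:\A\to\Cat$ is a $2$-functor, the structure of the composite $P\cA$ is the
image under $P$ of that of $\cA$.

\begin{defi}[Lax descent category]\label{def:cat}
Let $\cX:\Delta_3\to\Cat$ be a pseudofunctor. A \textit{descent datum} on an
object $w$ of $\cX(\mathsf 1)$ is an arrow $\varphi:d^1w\to d^0w$ such that
\begin{align}
D^0\varphi\cdot(\sigma_{02})_w\cdot D^2\varphi
 &=(\sigma_{01})_w\cdot D^1\varphi\cdot(\sigma_{12})_w
 &&:\ D^2d^1w\to D^0d^0w, \label{eq:A}\\
(n_0)_w\cdot s^0\varphi\cdot(n_1)_w^{-1}&=\id_w
 &&:\ w\to w. \label{eq:I}
\end{align}
The pairs $(w,\varphi)$ are the objects of the category $\Desc(\cX)$. Its arrows
$(w,\varphi)\to(w',\varphi')$ are the arrows $m:w\to w'$ such that
\begin{equation}\label{eq:M}
d^0m\cdot\varphi=\varphi'\cdot d^1m\qquad:\ d^1w\to d^0w',
\end{equation}
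and they compose as in $\cX(\mathsf 1)$.
\end{defi}

\begin{defi}[Lax descent object \cite{Street,LN}]\label{def:obj}
A \textit{lax descent object} of $\cA:\Delta_3\to\A$ consists of an object
$\tL$, a morphism $U:\tL\to\cA(\mathsf 1)$ and a descent datum
$\psi:d^1U\Rightarrow d^0U$ for the pseudofunctor $\A(\tL,\cA-)$, such that
\begin{equation}\label{eq:UP}
\A(\tT,\tL)\longrightarrow\Desc\bigl(\A(\tT,\cA-)\bigr),\qquad
F\mapsto(UF,\psi F),\quad \xi\mapsto U\xi,
\end{equation}
is an isomorphism of categories for every object $\tT$.
\end{defi}

This is \cite[Definition~1.3]{LN}, whose three clauses say, in order, that
\eqref{eq:UP} is bijective on objects, that $\psi$ is a descent datum, and that
\eqref{eq:UP} is fully faithful. For $\A=\Cat$, the category $\Desc(\cA)$ with
$U(w,\varphi)=w$ and $\psi_{(w,\varphi)}=\varphi$ is a lax descent object.

\begin{defi}[Relatively terminal object]
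Let $q:\mathbb X\to\mathbb Y$ be a functor. An object $t$ of $\mathbb X$ is
\textit{$q$-terminal} if $q:\mathbb X(x,t)\to\mathbb Y(qx,qt)$ is bijective for
every $x$. Dually, it is \textit{$q$-initial} if
$q:\mathbb X(t,x)\to\mathbb Y(qt,qx)$ is bijective for every $x$.
\end{defi}

In particular, \textit{an equation between parallel arrows into a $q$-terminal
object holds if and only if its image under $q$ does}.

A \textit{strict map} $q:\cX\to\cY$ between pseudofunctors $\Delta_3\to\Cat$ is
a family of functors $\cX(\mathsf n)\to\cY(\mathsf n)$, all denoted by $q$, that
commute strictly with the six functors and five natural transformations of the
structure. It sends each of the equations \eqref{eq:A}--\eqref{eq:M} in $\cX$ to
the same equation in $\cY$. It therefore induces a functor
$\bar q:\Desc(\cX)\to\Desc(\cY)$ with $\bar q(w,\varphi)=(qw,q\varphi)$.

\begin{lem}\label{lem:key}
Let $q:\cX\to\cY$ be a strict map, and let $t$ be an object of $\cX(\mathsf 1)$
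such that $t$, $d^0t$ and $D^0d^0t$ are $q$-terminal. Then each descent datum on
$qt$ is the image of exactly one descent datum $\varphi$ on $t$, and
$(t,\varphi)$ is $\bar q$-terminal.

If instead $t$, $d^1t$ and $D^2d^1t$ are $q$-initial, the same conclusion holds
with $(t,\varphi)$ being $\bar q$-initial.
\end{lem}

\begin{proof}
Since $d^0t$ is $q$-terminal, the given descent datum is the image of exactly
one arrow $\varphi:d^1t\to d^0t$. Equations \eqref{eq:A} and \eqref{eq:I} for
$\varphi$ have the $q$-terminal codomains $D^0d^0t$ and $t$, so they hold
because their images do.

Let $(w,\chi)$ be any object of $\Desc(\cX)$. Then $q$ is a bijection from
arrows $m:w\to t$ to arrows $qw\to qt$. Equation \eqref{eq:M} for $m$ has the
$q$-terminal codomain $d^0t$, so $m$ satisfies it if and only if $qm$ does.
Hence $(t,\varphi)$ is $\bar q$-terminal.

For the second statement, use domains in place of codomains. Those of $\varphi$,
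\eqref{eq:A} and \eqref{eq:I} are $d^1t$, $D^2d^1t$ and $t$. Those of an arrow
$m:t\to w$ and of its equation \eqref{eq:M} are $t$ and $d^1t$.
\end{proof}

\section{Comma categories and Kan extensions}\label{sec:kan}

Fix a morphism $H:\tS\to\tB$ of $\A$. A \textit{right Kan extension}
$\Ran_HJ$ of $J:\tS\to\tC$ along $H$ is a pair
$(R:\tB\to\tC,\ \nu:RH\Rightarrow J)$ such that, for every $X:\tB\to\tC$, each
$2$-cell $XH\Rightarrow J$ equals $\nu\cdot aH$ for a unique $a:X\Rightarrow R$.

A morphism $G$ with domain $\tC$ \textit{preserves} it if $(GR,G\nu)$ is a right
Kan extension of $GJ$. This does not depend on the choice of $(R,\nu)$, as Kan
extensions are unique up to isomorphism. As in \cite{LN}, when $\Ran_H(GJ)$
exists, we say that $G$ \textit{creates} it if
\begin{itemize}
\item[--] $\Ran_HJ$ exists and is preserved by $G$, and
\item[--] $G$ \textit{reflects} it: a pair $(R,\nu:RH\Rightarrow J)$ is a right
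Kan extension whenever $(GR,G\nu)$ is.
\end{itemize}
Reversing the $2$-cells gives the corresponding notions for left Kan extensions
$\Lan_HJ$.

For an object $\tC$, let $K(\tC)$ be the comma category
$\A(H,\tC)\downarrow\A(\tS,\tC)$. Its objects are the triples
\[
(X:\tB\to\tC,\quad Y:\tS\to\tC,\quad \omega:XH\Rightarrow Y).
\]
An arrow $(X,Y,\omega)\to(X',Y',\omega')$ is a pair
$(a:X\Rightarrow X',\ b:Y\Rightarrow Y')$ such that
\begin{equation}\label{eq:comma}
\omega'\cdot aH=b\cdot\omega .
\end{equation}
Whiskering makes $K:\A\to\Cat$ a $2$-functor. A morphism $G$ sends
$(X,Y,\omega)$ to $(GX,GY,G\omega)$ and $(a,b)$ to $(Ga,Gb)$. A $2$-cell
$\theta$ gives the natural transformation with components $(\theta X,\theta Y)$,
by the interchange law. The projections
\[
q:K(\tC)\to\A(\tS,\tC),\qquad (X,Y,\omega)\mapsto Y,\quad (a,b)\mapsto b,
\]
are $2$-natural in $\tC$, so they form a strict map $q:K\cA\to\A(\tS,\cA-)$. In
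order to apply Lemma~\ref{lem:key} to it, we unfold what $q$-terminal objects
and descent data are in this case.

\begin{lem}\label{lem:kan}
An object $(R,J,\nu)$ of $K(\tC)$ is $q$-terminal if and only if $(R,\nu)$ is a
right Kan extension of $J$ along $H$.
\end{lem}

\begin{proof}
Being $q$-terminal means that, for every $(X,Y,\omega)$ and every
$b:Y\Rightarrow J$, there is a unique $a$ with $\nu\cdot aH=b\cdot\omega$. This
is the universal property of the Kan extension for the $2$-cell $b\cdot\omega$.
Every $2$-cell $XH\Rightarrow J$ has this form, with $b=\id_J$.
\end{proof}

The next lemma is an instance of the commutation of limits with limits.

\begin{lem}\label{lem:comma}
Let $(\tL,U,\psi)$ be a lax descent object of $\cA$. There is an isomorphism
\[
K(\tL)\cong\Desc(K\cA),\qquad
(X,Y,\omega)\mapsto\bigl((UX,UY,U\omega),(\psi X,\psi Y)\bigr),
\]
which, together with \eqref{eq:UP} for $\tT=\tS$, identifies
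$q:K(\tL)\to\A(\tS,\tL)$ with $\bar q$.
\end{lem}

\begin{proof}
The structure of $K\cA$ acts componentwise. So a descent datum on an object
$(X,Y,\omega)$ of $K(\cA(\mathsf 1))$ is a pair of descent data, $\alpha$ on $X$
and $\beta$ on $Y$, subject to \eqref{eq:comma}, which reads
\[
d^0\omega\cdot\alpha H=\beta\cdot d^1\omega .
\]
This is precisely \eqref{eq:M} for $\omega:(XH,\alpha H)\to(Y,\beta)$. Likewise,
an arrow of $\Desc(K\cA)$ is a pair $(a,b)$ satisfying \eqref{eq:comma} whose
components satisfy \eqref{eq:M}. Thus $\Desc(K\cA)$ is the comma category
$H^*\downarrow\Desc(\A(\tS,\cA-))$ of the functor
\[
H^*:\Desc\bigl(\A(\tB,\cA-)\bigr)\to\Desc\bigl(\A(\tS,\cA-)\bigr),
\qquad (X,\alpha)\mapsto(XH,\alpha H),
\]
and $\bar q$ is its projection. The isomorphisms \eqref{eq:UP} identify $H^*$
with $\A(H,\tL)$, and hence this comma category with $K(\tL)$.
\end{proof}

\begin{theo}[Main Theorem; Lucatelli Nunes \cite{LN}]\label{main}
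Let $(\tL,U,\psi)$ be a lax descent object of a pseudofunctor
$\cA:\Delta_3\to\A$, and let $J:\tS\to\tL$ and $H:\tS\to\tB$ be morphisms of
$\A$.
\begin{itemize}
\item[--] If $\Ran_H(UJ)$ exists and both $d^0$ and $D^0d^0$ preserve it, then
$U$ creates it.
\item[--] If $\Lan_H(UJ)$ exists and both $d^1$ and $D^2d^1$ preserve it, then
$U$ creates it.
\end{itemize}
In both cases creation is strict: each such Kan extension $(R,\nu)$ of $UJ$
equals $(U\hat R,U\hat\nu)$ for exactly one morphism $\hat R:\tB\to\tL$ and
$2$-cell $\hat\nu$ between $\hat RH$ and $J$, and $(\hat R,\hat\nu)$ is a Kan
extension of $J$.
\end{theo}

\begin{proof}
Let $(R,\nu)$ be any right Kan extension of $UJ$, and put $t=(R,UJ,\nu)$. By
Lemma~\ref{lem:kan}, the hypotheses say that $t$, $d^0t$ and $D^0d^0t$ are
$q$-terminal. By Lemma~\ref{lem:key}, there is exactly one descent datum
$\varphi$ on $t$ over the descent datum $\psi J$ on $qt=UJ$, and $(t,\varphi)$
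is $\bar q$-terminal. By Lemma~\ref{lem:comma}, this means that exactly one
object of $K(\tL)$ of the form $(\hat R,J,\hat\nu)$ satisfies
$(U\hat R,U\hat\nu)=(R,\nu)$, and that it is $q$-terminal. So
$(\hat R,\hat\nu)$ is a right Kan extension of $J$, by Lemma~\ref{lem:kan}.

This is strict creation. It includes existence and preservation of $\Ran_HJ$. It
also includes reflection, since a pair whose image is a right Kan extension of
$UJ$ is the unique lift of that image.

For left Kan extensions, define $K(\tC)$ with $2$-cells
$\omega:Y\Rightarrow XH$, so that \eqref{eq:comma} becomes
$aH\cdot\omega=\omega'\cdot b$. Lemma~\ref{lem:kan}, read in $\A^{\mathrm{co}}$,
identifies left Kan extensions with $q$-initial objects. Lemma~\ref{lem:comma}
has the same proof, with $\omega$ now an arrow $(Y,\beta)\to(XH,\alpha H)$. The
argument above then applies with the second statement of Lemma~\ref{lem:key}.
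\end{proof}

\begin{rem}[Weaker hypothesis]
At $D^0d^0t$, the proof of Lemma~\ref{lem:key} uses only the injectivity of $q$.
Hence preservation by $D^0d^0$ can be weakened to injectivity of
$a\mapsto D^0d^0\nu\cdot aH$ on $2$-cells $a:X\Rightarrow D^0d^0R$, for every
$X:\tB\to\cA(\mathsf 3)$. Strictness and a weakening of this kind already appear
in Forsman's theorem for bialgebras~\cite{Forsman}.
\end{rem}

\section{Absolute Kan extensions and monadicity}\label{sec:monadicity}

We finish by recalling how the principal consequences in \cite{LN} follow. A Kan
extension with values in $\tC$ is \textit{absolute} if every morphism with
domain $\tC$ preserves it. Such extensions satisfy the hypotheses of
Theorem~\ref{main}, which gives:

\begin{coro}\label{cor:abs}
The forgetful morphism of a lax descent object strictly creates absolute right
and left Kan extensions.
\end{coro}

We use Beck's theorem in the following form \cite[Section~VI.7]{ML}. If a functor
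has a left adjoint and strictly creates coequalizers of the parallel pairs whose
images have absolute coequalizers, then its Eilenberg--Moore comparison functor
is an isomorphism. We call a right adjoint \textit{monadic} if the comparison is
an equivalence.

\begin{coro}\label{cor:monadic}
Let $\cA:\Delta_3\to\Cat$ be a pseudofunctor, and let $G=UE$, where
$U:\Desc(\cA)\to\cA(\mathsf 1)$ is the forgetful functor and $E$ is an
equivalence. If $G$ has a left adjoint, then $G$ is monadic.
\end{coro}

\begin{proof}
Since $E$ is an equivalence, $U$ has a left adjoint. Coequalizers are left Kan
extensions along the functor $(\bullet\rightrightarrows\bullet)\to\mathsf 1$. So
$U$ is monadic by Corollary~\ref{cor:abs} and Beck's theorem, and hence so is
$UE$.
\end{proof}

\begin{rem}[Effective descent]
Let $\mathbb C$ be a category with pullbacks,
$\cF:\mathbb C^{\mathrm{op}}\to\Cat$ a pseudofunctor, and $p$ a morphism of
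$\mathbb C$. Applying $\cF$ to the kernel groupoid of $p$ gives a pseudofunctor
$\cF^p:\Delta_3\to\Cat$ and a factorization $\cF(p)=UE_p$ through
$\Desc(\cF^p)$; see \cite[Section~3]{JT} or \cite[Section~3]{LN}. By definition,
$p$ is of \textit{effective $\cF$-descent} if $E_p$ is an equivalence. In that
case, Corollary~\ref{cor:monadic} shows that $\cF(p)$ is monadic as soon as it
has a left adjoint.
\end{rem}

\end{document}
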